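\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\allowdisplaybreaks

\begin{document}
\title{Non-linear Private Information Retrieval:\\ The Storage--Download Tradeoff for Two Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest download cost of private information retrieval (PIR) at a given storage overhead is unknown even for two messages and two databases. We determine it for single-round schemes with arbitrary storage codes, up to a constant factor in one term. At storage overhead $1+r$, $0<r\leq 1/2$, the minimum download per message bit is
$$2-2r+c(r)\,r\,2^{-1/r},\qquad 4\leq c(r)\leq 6.5 .$$
The last term is exponentially small as $r\to0$. For linear schemes the corresponding term is at least of order $r^2$. It follows that the achievable region is not semialgebraic, so no finite list of linear or polynomial bounds describes it. The scheme maps the messages to integers with a discrete Gaussian distribution and stores their sum and their difference. The converse is an infinite family of inequalities that contains all the previously known general outer bounds for this setting. It extends to any number of messages, and shows that with two databases the cut-set bound is tight exactly for rates up to $1/2$.
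\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{CKGS}, a user downloads one of $K$ messages from $N$ databases, and no single database may learn which one. When every database stores everything, the minimum download per message bit is $1+1/N+\cdots+1/N^{K-1}$ \cite{SJ_PIR}. Coding can reduce the storage. The resulting download cost is known if the storage has a prescribed form, such as separate MDS coding of each message \cite{BU} or uncoded placement \cite{AKT}. Joint coding of the messages can do better \cite{ST,XSLF}. For unrestricted storage codes, the tradeoff has been open even in the smallest case, $N=K=2$ \cite{GZT}.

The study of this case was started by Sun and Jafar \cite{SJ_MPIR}, who wanted to know whether PIR ever benefits from multiple rounds, non-linear codes or a vanishing probability of error. Write $\alpha$ for the storage overhead and $d$ for the download per message bit. At the minimum download $d=3/2$, they proved that single-round, linear, zero-error schemes need $\alpha\geq 3/2$, and they gave a multiround, non-linear, $\epsilon$-error scheme that needs less. Tian, Sun and Chen \cite{TSC} showed that non-linearity alone suffices, by achieving $\alpha\approx1.4387$ in one round. They also gave an inner bound, stated in terms of auxiliary random variables, that improves on space sharing. In the other direction, Tian \cite{Tian} added two outer bounds for single-round schemes to the capacity bound, so that the known ones are
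\begin{equation}
d\geq 3/2,\qquad 3\alpha+4d\geq 10,\qquad 2\alpha+d\geq 4. \label{known}
\end{equation}
We call the last of these the cut-set bound. The proof of the middle one introduces auxiliary ``pseudo messages'', which led Tian to suggest that a full characterization may need non-Shannon inequalities. It was not known whether the cut-set bound is achieved, or even approached in slope, beyond the trivial point $(\alpha,d)=(1,2)$.

Our main result determines the distance from the optimal tradeoff to the cut-set bound, within a factor of $13/8$, over the whole range $1<\alpha\leq3/2$. With $r=\alpha-1$, this distance is of order $r2^{-1/r}$. So the cut-set bound is never achieved when $r>0$, but it is approached faster than any power of $r$. No algebraic curve behaves in this way. Hence no finite collection of information inequalities can characterize the tradeoff, which confirms Tian's suggestion in a strong form. The closure of the entropy region and the linear rank cones were recently shown not to be semialgebraic \cite{RS,Sun_rank}. Those results do not determine the region of any particular problem, and we do not use them.

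Both directions require a new argument. The scheme keeps the query pattern of \cite{SJ_MPIR,TSC}. We observe that the AND gates used there are the binary case of rounding a sum and a difference, and that with Gaussian integers in place of bits the rounding wastes almost nothing. The converse uses pseudo messages, which are an instance of the copy construction of Zhang and Yeung \cite{ZY}. Mat\'u\v{s} \cite{Matus} and Dougherty, Freiling and Zeger \cite{DFZ} iterated that construction to obtain infinite families of information inequalities. Our iteration rests on the fact that a single-round scheme stays private under every distribution of the messages. We can therefore condition on pseudo messages and apply the same bound again to the posterior distribution.

\bigskip
{\it Notation: Entropies and $\log$ are in base $2$, and $\ln$ is the natural logarithm. We write $X\sim Y$ if $X$ and $Y$ have the same distribution. A term $o(L)$ is one whose ratio to $L$ tends to zero as $L\to\infty$.}

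\section{Problem Statement}\label{sec:model}

There are $N=2$ databases and $K\geq2$ independent messages, each uniform over $L$ bits. Let $W=(W_1,\ldots,W_K)$. Database $n$ stores $S_n$, which is an arbitrary function of $W$. The storage overhead of the scheme is
\begin{equation}
\frac{H(S_1)+H(S_2)}{KL}.
\end{equation}

The user has private randomness $\mathbb{F}$, independent of $W$. To retrieve $W_k$, the user sends database $n$ a query $Q_n^{[k]}$ that is a function of $\mathbb{F}$, and receives a binary string
\begin{equation}
A_n^{[k]}=\varphi_n(Q_n^{[k]},S_n).
\end{equation}
Let $A^{[k]}=(A_1^{[k]},A_2^{[k]})$. Neither query may reveal $k$:
\begin{equation}
\mbox{[Privacy]}\qquad Q_n^{[k]}\sim Q_n^{[k']}\qquad\mbox{for all } n,k,k'. \label{privacy}
\end{equation}
This is the single-round case of the model in \cite{SJ_MPIR}.\footnote{That model also has randomness that is known to all parties, which can be appended to both queries. Its privacy constraint includes the answer and the stored content. In one round this is equivalent to (\ref{privacy}), because the queries are independent of the messages.} The user decodes $W_k$ from $(A^{[k]},\mathbb{F})$. Let $P_e$ be the largest error probability over $k$, and let $D$ be the expected total length of the two answers.

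A pair $(\alpha,d)$ is \emph{achievable} if there is a sequence of schemes with $L\to\infty$ and $P_e\to0$, whose storage overhead is at most $\alpha+o(1)$ and whose download satisfies $D\leq dL+o(L)$. For such a sequence, Fano's inequality and the source coding bound give
\begin{align}
\mbox{[Correctness]}\qquad & H(W_k|A^{[k]},\mathbb{F})=o(L), \label{corr}\\
\mbox{[Download]}\qquad & H(A_1^{[k]}|\mathbb{F})+H(A_2^{[k]}|\mathbb{F})\leq dL+o(L). \label{down}
\end{align}
The set of achievable pairs is closed, and it is convex by space sharing. For $\alpha\geq1$, let $d^*(\alpha)$ be the smallest $d$ such that $(\alpha,d)$ is achievable. The rate of a scheme is $L/D$, so $1/d^*(\alpha)$ is the capacity at storage overhead $\alpha$.

It is convenient to measure storage by
\begin{equation}
r=K\alpha/2-(K-1), \label{r}
\end{equation}
so that each database stores $K-1+r$ messages on average. For $K=2$ this is $r=\alpha-1$. For every $K$, the cut-set bound of \cite{Tian} reads $d\geq2-2r$.

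A scheme is \emph{linear} if the messages are uniform vectors over a finite field, and the storage maps and all the maps $\varphi_n(q,\cdot)$ are linear over that field.

\section{Results}\label{sec:main}

We treat two messages first, and then an arbitrary number of messages.

\subsection{Two Messages}

For $K=2$ it is known that $d^*(1)=2$ \cite{Tian} and that $d^*(\alpha)=3/2$ for $\alpha\geq3/2$ \cite{SJ_MPIR}. The main theorem covers the range in between.

\begin{theorem}\label{thm:main}
For $K=2$, $N=2$ and $0<r\leq1/2$,
\begin{equation}
2-2r+4\,r\,2^{-1/r}\;\leq\; d^*(1+r)\;\leq\;2-2r+6.5\,r\,2^{-1/r}. \label{main}
\end{equation}
The upper bound is achieved with zero error.
\end{theorem}

The scheme is given in Section \ref{sec:scheme} and analyzed in Section \ref{sec:ach}. The lower bound is proved in Section \ref{sec:converse}.

Recall that a set is \emph{semialgebraic} if it is a finite union of sets, each defined by finitely many polynomial equations and inequalities with real coefficients.

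\begin{corollary}\label{cor:semi}
For $K=2$, $N=2$, the set of achievable pairs $(\alpha,d)$ is not semialgebraic.
\end{corollary}

{\it Proof:} Let $y(r)=d^*(1+r)-2+2r$. The boundary of a semialgebraic subset of the plane lies in the zero set of a nonzero polynomial. So if the region were semialgebraic, some polynomial $P\neq0$ would satisfy $P(r,y(r))=0$ for all $r\in(0,1/2]$. By the lower bound in (\ref{main}), $y(r)>0$. We may therefore divide $P$ by a power of its second variable, and assume that $P(r,0)$ is a nonzero polynomial in $r$. By the upper bound in (\ref{main}),
$$P(r,0)=P(r,0)-P(r,y(r))=O(y(r))=O(2^{-1/r})\qquad\mbox{as } r\to0^+.$$
No nonzero polynomial vanishes this fast. \hfill\QED

\medskip
Non-linear coding is necessary for this behavior, as the next bound shows. It is proved in Section \ref{sec:linear}, and we do not claim that it is the best bound for linear schemes.

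\begin{theorem}\label{thm:linear}
For $K=2$, $N=2$ and $0<r\leq1/2$, every pair $(1+r,d)$ that is achievable by linear schemes satisfies
\begin{equation}
d\;\geq\;\frac{2}{1+r}\;=\;2-2r+\frac{2r^2}{1+r}.
\end{equation}
\end{theorem}

We make four remarks on these results.
\begin{enumerate}
\item The table lists bounds on $d$ at three values of the overhead. Space sharing refers to the points $(1,2)$ and $(1.4387,1.5)$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\alpha$ & Lower bound (\ref{known}) & Theorem \ref{thm:main} & Linear schemes & Space sharing\\ \hline
$1.05$ & $1.9$ & $[1.90000019,\ 1.90000031]$ & $\geq1.904$ & $1.943$\\
$1.1$ & $1.8$ & $[1.80039,\ 1.80064]$ & $\geq1.818$ & $1.886$\\
$1.2$ & $1.6$ & $[1.625,\ 1.641]$ & $\geq1.666$ & $1.772$
\end{tabular}
\end{center}
\item Consider an outer bound obtained from a linear program in the joint entropies of finitely many random variables, using finitely many Shannon or non-Shannon inequalities. Such a bound is a polygon. By Corollary \ref{cor:semi}, it cannot equal the achievable region. The same is true if polynomial inequalities are allowed, since projections of semialgebraic sets are semialgebraic.
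\item Non-linear schemes are strictly better than all linear schemes for every $1<\alpha\leq6/5$, because $6.5\cdot2^{-1/r}<2r/(1+r)$ for $r\leq1/5$. The separations in \cite{SJ_MPIR,TSC} concern the other end of the tradeoff.
\item Theorem \ref{thm:main} is most accurate for small overhead. It does not narrow the known range $4/3\leq\alpha\leq1.4388$ for the least overhead at $d=3/2$.
\end{enumerate}

\subsubsection{A single-round, non-linear and zero-error scheme for $K=2$, $N=2$}\label{sec:scheme}

Suppose first that the two messages are integers $w_1,w_2$. Database 1 stores their sum and database 2 stores their difference,
\begin{equation}
s=w_1+w_2,\qquad t=w_1-w_2.
\end{equation}
A query is one bit $q$. The database returns half of its integer, rounded down if $q=0$ and up if $q=1$:
\begin{equation}
x_q=\left\lfloor\frac{s+q}{2}\right\rfloor,\qquad y_q=\left\lfloor\frac{t+q}{2}\right\rfloor.
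\end{equation}
Since $s$ and $t$ have the same parity, for both values of $q$ we have
\begin{equation}
w_1=x_q+y_{1-q},\qquad w_2=x_q-y_q. \label{decode}
\end{equation}
The user sends a uniform bit $q$ to database 1. Database 2 is sent $1-q$ if $w_1$ is desired, and $q$ if $w_2$ is desired. Each query is a uniform bit in both cases, so the scheme is private.

The pair $(x_0,t)$ is the integer Haar transform of lossless image coding \cite{CDSY}. For $w_1,w_2\in\{0,1\}$, the four answers are, up to relabeling, the four AND functions of \cite{SJ_MPIR}. The reason to use larger integers is the following. The sum and difference of two i.i.d.\ Gaussian variables are independent. On the integers this remains true apart from the common parity bit, so the storage has exactly one redundant bit. Each answer omits that bit, which saves almost two bits of download.

The next lemma applies the scheme to uniform messages. Its proof uses covering by random permutations, as in \cite{Ahlswede}.

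\begin{lemma}\label{lemma:scheme}
Let $w_1,w_2$ be i.i.d.\ integers with distribution $p$ and entropy $h$, $0<h<\infty$. Then the pair
\begin{equation}
\alpha=\frac{H(s)+H(t)}{2h},\qquad d=\frac{H(x_0)+H(x_1)+H(y_0)+H(y_1)}{2h} \label{pair}
\end{equation}
is achievable with zero error. The stored strings have fixed lengths, and the length of each answer depends only on the query.
\end{lemma}

{\it Proof:} Assume first that $p$ is rational and is supported on $a$ points. Let $\ell$ be a large common multiple of the denominators of the numbers $p(u)p(v)$. Let $\mathcal{T}$ be the set of sequences of length $\ell$ and type $p$, and let $\mathcal{T}_2$ be the set of pairs of sequences of joint type $p\times p$. By the standard bounds on type classes \cite{CT},
$$L=\lfloor\log|\mathcal{T}|\rfloor=\ell h-O(\log\ell),\qquad |\mathcal{T}_2|/|\mathcal{T}|^2\geq(\ell+1)^{-a^2}.$$
Use a fixed injection to map the $L$-bit messages to sequences $\mathbf{w}_1,\mathbf{w}_2\in\mathcal{T}$.

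For fixed $\mathbf{w}_1,\mathbf{w}_2$ and a uniformly random permutation $\rho$ of the coordinates, the pair $(\mathbf{w}_1,\rho\mathbf{w}_2)$ lies in $\mathcal{T}_2$ with probability $|\mathcal{T}_2|/|\mathcal{T}|^2$. Draw $J=2L(\ell+1)^{a^2}$ independent permutations. They all fail for a given message pair with probability at most $e^{-2L}$, and there are only $2^{2L}$ message pairs. So we can fix $\rho_1,\ldots,\rho_J$ such that every message pair has an index $j$ with $(\mathbf{w}_1,\rho_j\mathbf{w}_2)\in\mathcal{T}_2$.

Take the first such $j$, and apply the integer scheme to every coordinate of $(\mathbf{w}_1,\rho_j\mathbf{w}_2)$, with one query bit for all coordinates. The sequence of sums has exactly the type of $s$, so it can be stored in $\lceil\ell H(s)\rceil$ bits. The same argument applies to the sequence of differences and to the four possible sequences of answers. Database 1 also stores $j$ and includes it in its answer, at a cost of $O(\log\ell)$ bits. By (\ref{decode}), the user obtains $\mathbf{w}_1$ or $\rho_j\mathbf{w}_2$, and hence the desired message. Letting $\ell\to\infty$ gives (\ref{pair}).

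By continuity, the result extends to every $p$ of finite support. For general $p$, condition on the event $E=\{|w_1|\leq a,\ |w_2|\leq a\}$, under which $w_1,w_2$ are still i.i.d. Every function $f$ of $(w_1,w_2)$ satisfies $H(f|E)\leq H(f)/\Pr(E)$, and $H(w_1|E)\to h$ as $a\to\infty$. Taking this limit completes the proof. \hfill\QED

\subsection{Any Number of Messages}

The lower bound in Theorem \ref{thm:main} comes from the following family of inequalities, which holds for every $K$.

\begin{theorem}\label{thm:family}
Let $N=2$, $K\geq2$, $\alpha\geq1$, and let $r$ be given by (\ref{r}).
\begin{enumerate}
\item For every integer $m\geq3$,
\begin{equation}
d^*(\alpha)\;\geq\;2-2r+\frac{(m+1)r-1}{2^{m-2}}. \label{family}
\end{equation}
\item The cut-set bound is tight, that is, $d^*(\alpha)=2-2r$, if and only if $r\leq0$.
\end{enumerate}
\end{theorem}

Statement 1 is proved in Section \ref{sec:converse}. Letting $m\to\infty$ in (\ref{family}) gives the cut-set bound. If $r>0$, any $m>1/r$ gives a strictly larger bound. The scheme in Section \ref{sec:half} achieves the cut-set bound for $r\leq0$, and Statement 2 follows. We note two consequences.
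\begin{enumerate}
\item For $K=2$, the three bounds in (\ref{known}) are the cases $m=3$, $m=4$ and $m\to\infty$ of (\ref{family}). The first new cases are $10\alpha+8d\geq25$ and $25\alpha+16d\geq56$.
\item For $K\geq3$, the tradeoff is determined exactly at all rates up to $1/2$. At higher rates it lies strictly above the cut-set bound, within the interval $2-2^{1-K}\leq d<2$ allowed by \cite{SJ_PIR}.
\end{enumerate}

\subsubsection{A linear scheme of rate $1/2$}\label{sec:half}

Write the messages over $\mathbb{F}_3$ and consider one symbol of each. Define $u,v\in\mathbb{F}_3$ and $\mathbf{z}=(z_3,\ldots,z_K)$ by the invertible change of variables
$$W_1=u+v,\qquad W_2=u-v,\qquad W_k=u+v+z_k\quad(k\geq3).$$
Every message then has the form $W_k=u+\beta_kv+\mathbf{a}_k\cdot\mathbf{z}$ with $\beta_k=\pm1$. The databases store $(u,\mathbf{z})$ and $(v,\mathbf{z})$. The user sends a uniform vector $\mathbf{q}$ to database 1 and the vector $\mathbf{q}'=\beta_k(\mathbf{a}_k-\mathbf{q})$, which is also uniform, to database 2. The answers are $A_1=u+\mathbf{q}\cdot\mathbf{z}$ and $A_2=v+\mathbf{q}'\cdot\mathbf{z}$, and $W_k=A_1+\beta_kA_2$. This achieves $r=0$, $d=2$.

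Storing half of the data at each database and downloading all of it achieves $r=1-K/2$, $d=K$. Both points lie on the line $d=2-2r$, and space sharing gives the segment between them.

\section{Proof of Theorem \ref{thm:main} -- Achievability}\label{sec:ach}

For $\tau\geq1/3$, we apply Lemma \ref{lemma:scheme} to the discrete Gaussian distribution
\begin{equation}
p(w)=\frac{1}{G(\tau)}\exp\left(-\frac{(w-1/2)^2}{2\tau}\right),\qquad w\in\mathbb{Z},
\end{equation}
where $G(\tau)$ is the normalizing sum. Let $h=h(\tau)$ be its entropy. We first bound the entropies in (\ref{pair}), and then relate $\tau$ to $h$.

\begin{lemma}\label{lemma:gauss}
For $q\in\{0,1\}$,
\begin{align}
H(s)+H(t)&=2h+1, \label{g1}\\
H(x_q)+H(y_q)&\leq2h-1+\frac{\log e}{8\tau}. \label{g2}
\end{align}
\end{lemma}

{\it Proof:} Let $b$ be the common parity of $s$ and $t$. The map $w\mapsto1-w$ preserves $p$ and changes parity, so $b$ is a uniform bit. The map $(w_1,w_2)\mapsto(s,t)$ is a bijection onto the pairs of integers of equal parity, and on these pairs
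\begin{equation}
\Pr(s,t)\;\propto\;\exp\left(-\frac{(s-1)^2}{4\tau}\right)\exp\left(-\frac{t^2}{4\tau}\right). \label{product}
\end{equation}
So $s$ and $t$ are independent given $b$, and $I(s;t)=H(b)=1$. This proves (\ref{g1}).

The pair $(x_q,b)$ is in bijection with $s$, and $(y_q,b)$ is in bijection with $t$. Hence
\begin{equation}
H(x_q)=H(s)-1+I(b;x_q),\qquad H(y_q)=H(t)-1+I(b;y_q). \label{ans}
\end{equation}
If $b=0$ then $s=2x_q$ and $t=2y_q$. If $b=1$ then $s=2x_q+1-2q$ and $t=2y_q+1-2q$. Substitute these into (\ref{product}). For each of the four answers, the conditional distributions given $b=0$ and given $b=1$ have the form
$$f(x)\propto e^{-(x-a)^2/\tau},\qquad g(x)\propto e^{-(x-a')^2/\tau},\qquad x\in\mathbb{Z},$$
where $2a$ and $2a'$ are integers and $|a-a'|=1/2$. By symmetry, the means of $f$ and $g$ are exactly $a$ and $a'$.

We use a standard comparison between two divergences. With $\delta=(f-g)/(f+g)$, at every point $x$,
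\begin{align*}
f\ln\frac{2f}{f+g}+g\ln\frac{2g}{f+g}
&=\frac{f+g}{2}\sum_{i\geq1}\frac{\delta^{2i}}{i(2i-1)}\\
&\leq\frac{f+g}{2}\sum_{i\geq1}\frac{\delta^{2i}}{2i-1}
=\frac{f-g}{4}\ln\frac{f}{g}.
\end{align*}
Half the sum of the left side over $x$ is the mutual information between $b$ and the answer, in nats. Also, $\ln(f/g)$ equals $2(a-a')x/\tau$ plus a constant. So this mutual information is at most
$$\frac18\sum_x(f-g)\ln\frac fg=\frac18\cdot\frac{2(a-a')^2}{\tau}=\frac{1}{16\tau}\ \mbox{ nats}.$$
Together with (\ref{g1}) and (\ref{ans}), this gives (\ref{g2}). \hfill\QED

\begin{lemma}\label{lemma:var}
For $\tau\geq1/3$ we have $2^{2h}\leq18\tau$.
\end{lemma}

{\it Proof:} Let $\omega=2\pi^2\tau$, so that $\omega>6.5$. Poisson summation gives
$$G(\tau)=\sqrt{2\pi\tau}\,\vartheta(\tau),\qquad \vartheta(\tau)=1+2\sum_{i\geq1}(-1)^ie^{-\omega i^2}.$$
The entropy in nats is
$$h\ln2=\ln G+\tau\frac{G'}{G}=\frac12\ln(2\pi e\tau)+\ln\vartheta+\frac{\tau\vartheta'}{\vartheta}.$$
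The series for $\vartheta$ and for $\tau\vartheta'=2\sum_{i\geq1}(-1)^{i+1}\omega i^2e^{-\omega i^2}$ are alternating, with terms of decreasing magnitude. Hence $1-2e^{-\omega}\leq\vartheta\leq1$ and $\tau\vartheta'\leq2\omega e^{-\omega}$. It follows that
$$2^{2h}\leq2\pi e\tau\exp\left(\frac{4\omega}{e^\omega-2}\right)\leq2\pi e\tau\cdot e^{0.04}<18\tau.$$
\hfill\QED

\subsection*{The Upper Bound}

Suppose first that $1/r\geq\log6$. The function $h(\tau)$ is continuous and tends to infinity with $\tau$. By Lemma \ref{lemma:var}, $2h(1/3)\leq\log6$. So there is a $\tau\geq1/3$ with $2h=1/r$. By Lemmas \ref{lemma:scheme} and \ref{lemma:gauss}, the scheme achieves $\alpha=(2h+1)/(2h)=1+r$ and
$$d\;\leq\;\frac1h\left(2h-1+\frac{\log e}{8\tau}\right)=2-2r+r\,\frac{\log e}{4\tau}.$$
By Lemma \ref{lemma:var}, $1/\tau\leq18\cdot2^{-1/r}$. Since $(18\log e)/4<6.5$, the upper bound in (\ref{main}) follows.

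Suppose next that $2\leq1/r<\log6$. The pairs $(1,2)$ and $(3/2,3/2)$ are achievable with zero error, the latter by the linear scheme in \cite{SJ_MPIR}. Space sharing between them gives
$$d=2-r\leq2-2r+6\,r\,2^{-1/r}.$$
This covers the rest of the range. \hfill\QED

\section{Proof of Theorem \ref{thm:family} -- Statement 1, and Converse for Theorem \ref{thm:main}}\label{sec:converse}

Fix a scheme, that is, its storage maps, its queries and its answer functions. We study this scheme under an \emph{arbitrary} distribution of $W$, which we call a prior. The messages need not be uniform or independent under a prior, but $W$ is always independent of $\mathbb{F}$.

Throughout this section and the next, all entropies are conditioned on $\mathbb{F}$, and we omit $\mathbb{F}$ from the notation. Thus $A_n^{[k]}$ is a function of $S_n$, which is a function of $W$. Consider an entropy term that contains only one answer $A_n^{[k]}$, together with variables that are jointly with $W$ independent of $\mathbb{F}$. Such a term is an average over the distribution of $Q_n^{[k]}$, so by (\ref{privacy}) it does not depend on $k$. We write $A_n$ in such terms and may give it any superscript. This is our only use of privacy, and it is valid for every prior.

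Let $M=(K-2)L$, which is zero for two messages. For a given prior, define
\begin{align}
\Psi&=H(A_1)+H(A_2),\\
\kappa&=\tfrac12\left(H(W|A^{[1]})+H(W|A^{[2]})\right)-M,\\
\lambda&=H(S_1|A_1)+H(S_2|A_2)-2\kappa-2M, \label{lambda}\\
\xi&=\xi_1+\cdots+\xi_K,\qquad\xi_k=H(W_k|A^{[k]}).
\end{align}
Here $\Psi$ measures the download, $\kappa$ the information that is not downloaded, and $\xi$ the decoding error. The quantity $\lambda$ will be small for schemes near the cut-set bound. From the definitions,
\begin{equation}
H(S_1)+H(S_2)=\Psi+\lambda+2\kappa+2M. \label{id}
\end{equation}
The following four inequalities hold for every prior:
\begin{align}
\Psi&\geq H(W)-M-\kappa, \label{fa}\\
H(W|W_1)+H(W|W_2)&\leq H(W)+M, \label{fb}\\
H(W|A^{[1]},W_1)+H(W|A^{[2]},W_2)&\geq2\kappa+2M-\xi, \label{fc}\\
\max\{H(W|S_1,A_2),\ H(W|A_1,S_2)\}&\leq\xi. \label{fd}
\end{align}
For (\ref{fa}), average the bound $\Psi\geq H(A^{[k]})=H(W)-H(W|A^{[k]})$ over $k=1,2$. Inequality (\ref{fb}) follows from $H(W_1)+H(W_2)\geq H(W_1,W_2)\geq H(W)-M$. Inequality (\ref{fc}) follows from $H(W|A^{[k]},W_k)=H(W|A^{[k]})-\xi_k$. For (\ref{fd}), privacy gives $H(W|S_1,A_2)\leq\sum_kH(W_k|S_1,A_2^{[k]})\leq\xi$, and the other case is symmetric.

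The first lemma is the capacity bound of \cite{SJ_PIR}, in a form that holds for all priors.

\begin{lemma}\label{lemma:base}
For every prior, $\Psi\geq3\kappa-3\xi$.
\end{lemma}

{\it Proof:} We first read the answers with superscript $[2]$, and then with superscript $[1]$:
\begin{align*}
H(W|W_1)-M\leq H(W_2|W_1)&\leq H(A_1|W_1)+H(A_2|W_1)+\xi_2\\
&\leq2H(A^{[1]}|W_1)+\xi_2\\
&=2H(W|W_1)-2H(W|A^{[1]},W_1)+\xi_2.
\end{align*}
Thus $H(W|W_1)\geq2H(W|A^{[1]},W_1)-M-\xi_2$. Add the same inequality with the two messages exchanged. By (\ref{fb}) and (\ref{fc}),
$$H(W)+M\geq2(2\kappa+2M-\xi)-2M-\xi.$$
So $H(W)-M\geq4\kappa-3\xi$, and the lemma follows from (\ref{fa}). \hfill\QED

\medskip
Next we split the information that $S_n$ has about $W_n$ into the part outside the answer and the part inside it. Define
\begin{equation}
\mu=I(S_1;W_1|A_1)+I(S_2;W_2|A_2),\qquad \nu=I(A_1;W_1)+I(A_2;W_2).
\end{equation}

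\begin{lemma}\label{lemma:split}
For every prior,
\begin{equation}
\mu\leq\lambda+3\xi,\qquad\nu\geq\kappa-3\xi. \label{split}
\end{equation}
\end{lemma}

{\it Proof:} For $n=1,2$, give $A_n$ the superscript $[n]$. Then
\begin{align*}
H(S_n|A_n,W_n)&\geq H(S_n|A^{[n]},W_n)\\
&=H(W|A^{[n]},W_n)-H(W|S_n,A^{[n]},W_n)\overset{(\ref{fd})}{\geq}H(W|A^{[n]},W_n)-\xi.
\end{align*}
By (\ref{fc}), the sum over $n$ is at least $2\kappa+2M-3\xi$. With (\ref{lambda}), this gives $\mu\leq\lambda+3\xi$. Moreover,
\begin{align*}
\mu+\nu&=I(S_1;W_1)+I(S_2;W_2)\\
&\geq H(S_1)+H(S_2)-H(W|W_1)-H(W|W_2)\\
&\overset{(\ref{id})(\ref{fb})}{\geq}\Psi+\lambda+2\kappa+M-H(W)\overset{(\ref{fa})}{\geq}\lambda+\kappa.
\end{align*}
Subtracting the bound on $\mu$ gives the bound on $\nu$. \hfill\QED

\medskip
We now change the prior. Let $Z$ be a finite random variable such that $(W,Z)$ is independent of $\mathbb{F}$. For each value $z$, the distribution of $W$ given $Z=z$ is again a prior. Let $\Psi',\kappa',\lambda',\xi'$ be the averages over $Z$ of the four quantities for these priors. Equivalently, they are obtained by conditioning every entropy in the definitions on $Z$.

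\begin{lemma}\label{lemma:step}
For every prior there is such a $Z$ with
\begin{equation}
\Psi'\leq\Psi-\nu,\qquad\kappa'\geq\kappa-\mu,\qquad\lambda'\leq\lambda+\mu,\qquad\xi'\leq\xi. \label{step}
\end{equation}
\end{lemma}

{\it Proof:} Let $Z=(Z_1,Z_2)$, where the pseudo message $Z_n$ is a fresh sample of $W_n$ given $S_n$. That is,
$$\Pr(Z_1=z_1,Z_2=z_2\mid W,\mathbb{F})=P_{W_1|S_1}(z_1|S_1)\,P_{W_2|S_2}(z_2|S_2),$$
where the conditional distributions on the right are those of the given prior. Then
\begin{equation}
(Z_n,S_n,\mathbb{F})\sim(W_n,S_n,\mathbb{F}),\qquad H(Z|W)=H(Z_1|S_1)+H(Z_2|S_2). \label{copy}
\end{equation}
Conditioning does not increase entropy, so $\xi'\leq\xi$ and
\begin{align}
H(A_n|Z)&\leq H(A_n|Z_n)\overset{(\ref{copy})}{=}H(A_n|W_n), \label{s1}\\
H(S_n|A_n,Z)&\leq H(S_n|A_n,Z_n)\overset{(\ref{copy})}{=}H(S_n|A_n,W_n). \label{s2}
\end{align}
Summing each of these over $n$ gives
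\begin{equation}
\Psi'\leq\Psi-\nu,\qquad\lambda'+2\kappa'\leq\lambda+2\kappa-\mu. \label{s3}
\end{equation}
Finally, for $k=1,2$,
\begin{align*}
H(W|A^{[k]})-H(W|A^{[k]},Z)&=H(Z|A^{[k]})-H(Z|W)\\
&\overset{(\ref{copy})}{\leq}\sum_{n=1}^2\big(H(Z_n|A_n)-H(Z_n|S_n)\big)
=\sum_{n=1}^2I(S_n;Z_n|A_n)\overset{(\ref{copy})}{=}\mu.
\end{align*}
Hence $\kappa'\geq\kappa-\mu$. Substituting this into (\ref{s3}) gives $\lambda'\leq\lambda+\mu$. \hfill\QED

\medskip
Up to error terms, one step lowers $\Psi$ by at least $\kappa$ and at most doubles $\lambda$. This is the source of the exponential in Theorem \ref{thm:main}. It also suggests why the Gaussian scheme is nearly optimal: there, conditioning on $Z$ roughly halves the variance $\tau$, which removes one bit of entropy and doubles the loss in (\ref{g2}).

\begin{lemma}\label{lemma:ind}
For every integer $m\geq3$ and every prior,
\begin{equation}
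\Psi\geq m\kappa-\gamma_m\lambda-3\cdot2^{m-1}\xi,\qquad\mbox{where }\ \gamma_m=2^{m-1}-m-1\geq0. \label{ind}
\end{equation}
\end{lemma}

{\it Proof:} Since $\gamma_3=0$, the case $m=3$ follows from Lemma \ref{lemma:base}. Assume that (\ref{ind}) holds for some $m$ and all priors. Given a prior, take $Z$ from Lemma \ref{lemma:step}. Apply (\ref{ind}) to the distribution of $W$ given $Z=z$, and average over $z$. Then
\begin{align*}
\Psi\overset{(\ref{step})}{\geq}\nu+\Psi'&\geq\nu+m\kappa'-\gamma_m\lambda'-3\cdot2^{m-1}\xi'\\
&\overset{(\ref{step})}{\geq}\nu+m\kappa-\gamma_m\lambda-(m+\gamma_m)\mu-3\cdot2^{m-1}\xi\\
&\overset{(\ref{split})}{\geq}(m+1)\kappa-(2\gamma_m+m)\lambda-3\,(1+m+\gamma_m+2^{m-1})\,\xi.
\end{align*}
We have $2\gamma_m+m=\gamma_{m+1}$ and $1+m+\gamma_m=2^{m-1}$, so this is (\ref{ind}) for $m+1$. \hfill\QED

\subsection*{The Outer Bounds}

Take a sequence of schemes that achieves $(\alpha,d)$, and return to the uniform prior. By (\ref{corr}), $\xi=o(L)$. By (\ref{fa}), (\ref{id}) and (\ref{r}),
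\begin{equation}
\kappa\geq2L-\Psi,\qquad\lambda+2\kappa\leq2(1+r)L-\Psi+o(L). \label{unif}
\end{equation}
Suppose that $\Psi\geq m\kappa-\gamma\lambda-o(L)$ for fixed $m,\gamma\geq0$. Then
\begin{align*}
\Psi&\geq(m+2\gamma)\kappa-\gamma(\lambda+2\kappa)-o(L)\\
&\overset{(\ref{unif})}{\geq}(m+2\gamma)(2L-\Psi)-\gamma\big(2(1+r)L-\Psi\big)-o(L),
\end{align*}
that is, $(m+1+\gamma)\Psi\geq2(m+\gamma-\gamma r)L-o(L)$. By (\ref{down}), $\Psi\leq dL+o(L)$. Dividing by $L$ and letting $L\to\infty$, we obtain
\begin{equation}
d\;\geq\;\frac{2(m+\gamma-\gamma r)}{m+1+\gamma}\;=\;2-2r+\frac{2\big((m+1)r-1\big)}{m+1+\gamma}. \label{general}
\end{equation}
By Lemma \ref{lemma:ind} we may take $\gamma=\gamma_m$, for which $m+1+\gamma=2^{m-1}$. This proves (\ref{family}).

For the lower bound in Theorem \ref{thm:main}, let $0<r\leq1/2$ and choose $m=\lfloor1/r\rfloor+1\geq3$. Put $x=m+1-1/r$, so that $1<x\leq2$. On this interval $2^x\leq2x$, by convexity. Therefore
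$$\frac{(m+1)r-1}{2^{m-2}}=\frac{8x}{2^x}\,r\,2^{-1/r}\;\geq\;4\,r\,2^{-1/r}.$$
With Section \ref{sec:ach}, this completes the proof of Theorem \ref{thm:main}. \hfill\QED

\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

Fix a linear scheme with $K=2$, and consider only priors that are uniform on an affine subspace. Lemmas \ref{lemma:base} and \ref{lemma:split} apply to these priors. We show that Lemma \ref{lemma:step} can be improved so that $\lambda$ no longer doubles.

Linear functions of a uniform vector have common information \cite{HRSV}. Precisely, consider the affine functions on the subspace that are determined by $S_n$ and also determined by $W_n$, and let $Z_n$ be a basis for them. The dimension formula for an intersection of subspaces gives $H(Z_n)=I(S_n;W_n)$. Since $Z_n$ is a function of each of $S_n$ and $W_n$, it follows that $I(S_n;W_n|Z_n)=0$. Let $Z=(Z_1,Z_2)$. Given $Z=z$, the prior is again uniform on an affine subspace.

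The conditional distribution of $S_n$ given $Z_n$ equals that given $W_n$. So the relations (\ref{s1}), (\ref{s2}) and (\ref{s3}) still hold, and $H(Z_n|A_n)=I(S_n;W_n|A_n)$. Because $Z_1$ is a function of $W_1$,
$$H(W|A^{[1]})-H(W|A^{[1]},Z)=H(Z|A^{[1]})\leq H(W_1|A^{[1]})+H(Z_2|A_2)=\xi_1+I(S_2;W_2|A_2).$$
The symmetric bound holds for $A^{[2]}$. Adding the two and using (\ref{s3}) gives
$$\Psi'\leq\Psi-\nu,\qquad\kappa'\geq\kappa-\frac{\mu+\xi}{2},\qquad\lambda'\leq\lambda+\xi,\qquad\xi'\leq\xi.$$

Suppose that $\Psi\geq m\kappa-\gamma\lambda-O(\xi)$ for all these priors, where $\gamma\geq0$ and the implied constants depend only on $m$ and $\gamma$. As in Lemma \ref{lemma:ind},
$$\Psi\geq\nu+m\left(\kappa-\frac\mu2\right)-\gamma\lambda-O(\xi)\overset{(\ref{split})}{\geq}(m+1)\kappa-\left(\gamma+\frac m2\right)\lambda-O(\xi).$$
We start from $m=3$, $\gamma=0$. By induction, the inequality holds for every $m\geq3$ with $\gamma=(m^2-m-6)/4$. For this value, $m+1+\gamma\leq(m+1)(m+2)/4$.

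Choose $m+1=\lceil2/r\rceil\geq4$. Then $(m+1)r-1\geq(m+1)r/2$ and $m+2\leq2/r+2$. By (\ref{general}),
$$d-2+2r\;\geq\;\frac{4r}{m+2}\;\geq\;\frac{2r^2}{1+r}.$$
\hfill\QED

\section{Conclusion}\label{sec:conc}

For two messages and two databases, the minimum download of single-round PIR at storage overhead $1+r$ exceeds the cut-set bound by $c(r)\,r\,2^{-1/r}$, where $4\leq c(r)\leq6.5$. The excess is always positive, and as $r\to0$ it is exponentially smaller than that of any linear scheme. As a result, the achievable region has no finite description by linear or polynomial inequalities. The exact value of $c(r)$ remains open, and so does the least storage overhead at rate $2/3$. The converse uses the fact that the queries are independent of the messages, and it uses the fact that there are only two databases. It would be interesting to know whether repeated conditioning on pseudo messages also gives sharp bounds for more databases.

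\end{document}
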